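\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\S\,\thesubsection}{0.4em}{}[.]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}^{(2)}_{k,\ell;T,T'}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmL}{\mathrm{L}}
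\newcommand{\rT}{{}^{\mathrm{t}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Poincar\'e series attached to products of harmonic Siegel-Maass forms need not be almost holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
Bringmann, Richter, and Westerholt-Raum formed a Poincar\'e series of degree~$2$ from the product of a harmonic and a holomorphic Fourier term. Their main theorem assumes the Ramanujan conjecture for $\mathrm{GL}_4$. It asserts that the product is not almost holomorphic, that the series converges in large weight, and that its sum is almost holomorphic. We give short unconditional proofs of the first two assertions, and we show that the third is false in all sufficiently large weights. Instead, the series is annihilated by a power of the determinant of the lowering operator. No representation theory is needed: the obstruction is a half-integral power in a constant term along the Klingen parabolic subgroup.

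\medskip\noindent
\textbf{almost holomorphic modular forms $\cdot$ Siegel-Poincar\'e series $\cdot$ constant terms}\\
\textbf{MSC Primary: 11F46 $\cdot$ MSC Secondary: 11F30, 11F37}
}

\bigskip\noindent
Almost holomorphic modular forms are polynomials in the inverse of the imaginary part whose coefficients are holomorphic. Their theory goes back to Shimura~\cite{Shi87}, and their structure in degree~$2$ is described by Pitale, Saha, and Schmidt~\cite{PSS15}. An easy way to produce such a form is to average an almost holomorphic function over the modular group. One may ask whether other natural functions have almost holomorphic averages, too.

Bringmann, Richter, and Westerholt-Raum~\cite{BRW16} proposed an example. Let $k$ and $\ell$ be positive even integers, and let $T$ and $T'$ be positive definite half-integral $2\times2$ matrices. They consider
\[
 \PP(Z)=\sum_M\big(\Psi_k(T;Z)\,\Phi_\ell(T';Z)\big)\big|_{k+\ell}M ,
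\]
where $\Psi_k$ is a Fourier term of a harmonic Siegel-Maass form in the sense of~\cite{BRR12}, and $\Phi_\ell$ is a holomorphic Fourier term. We recall the definitions in Section~\ref{sec:poincare}. Assuming the generalized Ramanujan conjecture for $\mathrm{GL}_4$, Theorem~I of~\cite{BRW16} states that $\Psi_k\Phi_\ell$ is not almost holomorphic, and that $\PP$ converges and is almost holomorphic for $\ell\ge6+2b-k$. Here $b$ is a constant independent of~$\ell$, taken from an estimate of Shimura~\cite{Shi82}. The argument uses Harish-Chandra modules and Arthur's classification.

We cannot offer a simpler proof of the whole of that statement, because \emph{its last assertion is false}. The next theorem proves the other two assertions, refutes the last one, and supplies a differential equation in its place. Write $\rmL$ for the matrix-valued lowering operator and $\cN:=\det(2i\rmL)$.

\begin{maintheorem}\label{thm:main}
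The following statements hold unconditionally.
\begin{enumerate}
\item The product $\Psi_k(T;Z)\,\Phi_\ell(T';Z)$ is not almost holomorphic.
\item If $\ell\ge k+4$, and in particular if $\ell\ge6+2b-k$, then $\PP$ converges absolutely and locally uniformly, and $\cN^{k+1}\,\PP=0$ in the sense of distributions.
\item Fix any $k$, $T$, and $T'$. For every sufficiently large even $\ell$, the function $\PP$ is neither almost holomorphic nor cuspidal.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}
(1) By part~(3), the implication stated in~\cite{BRW16} can hold only if the Ramanujan conjecture for $\mathrm{GL}_4$ fails. Remark~\ref{rm:gap} identifies two steps at which the argument there breaks down. Our references follow the numbering of the arXiv version.

(2) For given $k$, $T$, and $T'$, we leave open whether $\PP$ is almost holomorphic for some of the finitely many remaining~$\ell$.
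\end{mainremark}

The idea behind part~(3) is simple. The constant term of an almost holomorphic modular form along the Klingen parabolic subgroup, evaluated at $\diag(\tau,iy)$, is a polynomial in $1/y$. We show that the constant term of $\cN^k\,\PP$ at $\diag(2i,iy)$ is asymptotic to a nonzero multiple of $y^{3/2+k-\ell}$.

Our tools are classical. Up to normalization, $\cN$ is the lowering operator of Maass~\cite{Maa71}. Forms in the kernel of a Maass operator were studied by Imamo\u{g}lu and Richter~\cite{IR10}, and the equation in part~(2) is an explicit counterpart of the ``wall'' of $K$-types found in~\cite{BRW16}. The two integral representations in Lemma~\ref{la:cayley} come from the theory of confluent hypergeometric functions~\cite{Shi82}. Limits of Fourier-Jacobi coefficients as $y\to\infty$ appear, for positive index, in Kohnen's limit process (see~\cite{BRR12}). Proving nonvanishing by letting the weight tend to infinity is an idea of Kowalski, Saha, and Tsimerman~\cite{KST11}, which is also used in~\cite{BRW16}. For a spectral approach to other nonholomorphic Poincar\'e series of degree~$2$, see Maurischat~\cite{Mau16}.

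Section~\ref{sec:elliptic} evaluates the one integral that we need in terms of holomorphic projection in degree~$1$. Section~\ref{sec:siegel} treats the operator $\cN$ and constant terms. In Section~\ref{sec:poincare}, we apply $\cN$ to the Poincar\'e series and establish convergence. In Section~\ref{sec:constant}, we find the asymptotic behavior of the constant term and deduce Theorem~\ref{thm:main}.

\section{Holomorphic projection in the elliptic case}\label{sec:elliptic}

Throughout, $e(x):=e^{2\pi ix}$, the variable $\tau$ lies in the upper half plane $\HS$, and $v:=\Im\tau$. Lebesgue measure on $\CC$ is written $d^2z$. In this section, $m\ge4$ is even and $\psi$ is a bounded continuous function on $(0,\infty)$.

\subsection{The Bergman kernel}
Set $h(\tau):=\psi(v)e(\tau)$ and
\[
 \langle\psi\rangle_m:=\frac{(4\pi)^{m-1}}{(m-2)!}\int_0^\infty\psi(t)\,e^{-4\pi t}\,t^{m-2}\,dt .
\]
This is the mean of $\psi$ for a probability measure whose mass escapes to infinity as $m\to\infty$. Integrating over $\Re w$ by the residue theorem gives the usual formula for holomorphic projection:
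\begin{equation}\label{eq:bergman}
 \int_\HS h(w)\Big(\frac{2i}{\tau-\overline w}\Big)^m(\Im w)^{m-2}\,d^2w
 =\frac{4\pi}{m-1}\,\langle\psi\rangle_m\,e(\tau).
\end{equation}

\subsection{An integral over the Heisenberg group}
Equip the set
\[
 \cH_\tau:=\big\{(z,\tau')\in\CC^2:\ \Im\tau'=1+(\Im z)^2/v\big\}
\]
with the measure $d\rho:=v^{-1}\,d^2z\;d\Re\tau'$, and define functions on it by
\[
 \tau^*:=\tau-z^2/\tau',\qquad v^*:=\Im\tau^*,\qquad R:=v^*|\tau'|^2/v .
\]

\begin{lemma}\label{la:integral}
We have $R\ge1$. There is a constant $\eta_m\ne0$, depending only on $m$, such that
\begin{equation}\label{eq:integral}
 \int_{\cH_\tau}\tau'^{-m}R^{-1/2}\,\psi(v^*)\,e(\tau^*)\,d\rho
 =\eta_m\,\langle\psi\rangle_m\,e(\tau).
\end{equation}
\end{lemma}

\begin{proof}
We show that the left sides of \eqref{eq:integral} and \eqref{eq:bergman} are proportional. The substitutions $z\mapsto\sqrt v\,z$ and $w\mapsto\Re\tau+vw$ turn them into the same integrals at $\tau=i$, with $h(w)$ replaced by $h(\Re\tau+vw)$. So it suffices to treat $\tau=i$ and any continuous $h$ with $h(w)\ll(\Im w)^{-m/2}$.

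Put $\zeta:=z^2/2-i\tau'$, $p:=z^2/(2\zeta)$, and $r:=|p|$. Then
\begin{gather*}
 \Re\zeta=1+\tfrac12|z|^2,\qquad r=\frac{\Re\zeta-1}{|\zeta|}<1,\qquad
 \tau'=i\zeta(1-p),\qquad \tau^*=i\,\frac{1+p}{1-p},\\
 R=|\zeta|^2(1-r^2)=1+|z|^2+(\Im\zeta)^2,\qquad
 d\rho=d^2z\;d\Im\zeta=d\arg z\;d^2\zeta .
\end{gather*}
In particular, $R\ge1$. The integrand is $\ll R^{-(m+1)/2}$, so the integral converges absolutely.

Let $\tilde h(p):=(1-p)^{-m}h(\tau^*)$. For fixed $\zeta$, integration over $\arg z$ averages $\tilde h$ over the circle of radius~$r$. With $\vartheta:=\arg\zeta$, we have $|\zeta|^{-1}=\cos\vartheta-r$ and $d^2\zeta=|\zeta|^3\,dr\,d\vartheta$. The integral is therefore
\[
 i^{-m}\int_0^1\!\!\int_0^{2\pi}\tilde h(re^{i\varphi})\,\frac{K(r)}{\sqrt{1-r^2}}\,d\varphi\,dr,
 \qquad
 K(r):=\int_{-\arccos r}^{\arccos r}e^{-im\vartheta}(\cos\vartheta-r)^{m-2}\,d\vartheta .
\]
To compute $K$, set $s:=\sqrt{1-r^2}$ and $\xi:=e^{-i\vartheta}$, and move the path to the segment $\xi=r-isx$:
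\[
 K(r)=i\int_{r+is}^{r-is}\Big(\frac{1-2r\xi+\xi^2}{2}\Big)^{m-2}\xi\,d\xi=c_m\,r\,s^{2m-3},
 \qquad c_m:=\int_{-1}^1\Big(\frac{1-x^2}2\Big)^{m-2}dx>0 .
\]
Thus the integral equals $i^{-m}c_m\int_{|p|<1}\tilde h(p)(1-|p|^2)^{m-2}\,d^2p$. Under $w=i(1+p)/(1-p)$, this becomes $i^{-m}c_m/4$ times the left side of~\eqref{eq:bergman}.
\end{proof}

\section{Nonholomorphic Siegel modular forms}\label{sec:siegel}

Let $\Gamma:=\mathrm{Sp}_2(\ZZ)$, let $Z=X+iY$ vary over the Siegel upper half space $\HS^{(2)}$, and put $W:=Y^{-1}$. For $M=\smat{A&B\\C&D}\in\mathrm{Sp}_2(\RR)$, we write
\[
 MZ:=(AZ+B)(CZ+D)^{-1},\qquad J(M,Z):=\det(CZ+D),
\]
and $(F|_mM)(Z):=J(M,Z)^{-m}F(MZ)$. The same notation is used for $\mathrm{SL}_2(\RR)$. We abbreviate $S[G]:=\rT GSG$, $\trans(E):=\smat{I&E\\0&I}$, and $\rot(G):=\smat{G&0\\0&\rT G^{-1}}$. The translations $\trans(E)$ in $\Gamma$ form a subgroup~$\Delta$.

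\subsection{Almost holomorphic functions}
For a symmetric matrix variable $W=(w_{ij})$, set $\partial_W:=\big(\frac12(1+\delta_{ij})\partial_{w_{ij}}\big)$. The lowering operator is $\rmL:=Y\,\rT(Y\partial_{\overline Z})$. A real-analytic function is \emph{almost holomorphic} if some tensor power $\rmL^{d+1}$ annihilates it.

The entries of $2i\rmL$ are vector fields that kill holomorphic functions and act as $\partial_W$ on functions of~$W$. In other words, $2i\rmL=\partial_W$ if $Z$ and $W$ are treated as independent variables. Induction on $d$ gives the familiar description from~\cite{Shi87}: almost holomorphic functions are the polynomials in the entries of $W$ with holomorphic coefficients, and these coefficients are unique. In particular, $\cN=\det(\partial_W)$ preserves almost holomorphic functions. Since
\[
 (\Im MZ)^{-1}=(CZ+D)\,W\;\rT(CZ+D)-2i\,(CZ+D)\,\rT C
\]
is affine in $W$, the chain rule shows that all smooth $F$ satisfy
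\begin{equation}\label{eq:covariance}
 \cN(F|_mM)=(\cN F)|_{m-2}M .
\end{equation}

\subsection{Constant terms}
The unipotent radical $\cU$ of the Klingen parabolic subgroup consists of the matrices
\[
 u=u(\lambda,\mu,\kappa):=\trans\smat{0&\mu\\\mu&\kappa}\rot\smat{1&0\\\lambda&1},
 \qquad\lambda,\mu,\kappa\in\RR .
\]
It has Haar measure $du=d\lambda\,d\mu\,d\kappa$, and the unit cube is a fundamental domain for $\cU(\ZZ):=\cU\cap\Gamma$. We have $J(u,Z)=1$ and
\begin{equation}\label{eq:orbit}
 u\,\diag(\tau,iy)=\begin{pmatrix}\tau&\lambda\tau+\mu\\\lambda\tau+\mu&\kappa+iy+\lambda^2\tau\end{pmatrix}.
\end{equation}
The \emph{constant term} of a continuous $\cU(\ZZ)$-invariant function $F$ is $F^\cU(Z):=\int_{[0,1]^3}F(uZ)\,du$. For a cusp form it vanishes by definition. We denote its value at $\diag(\tau,iy)$ by $F^\cU(\tau,y)$.

\begin{lemma}\label{la:polynomial}
If $F$ is almost holomorphic and $\cU(\ZZ)$-invariant, then $F^\cU(\tau,y)$ is a polynomial in $1/y$ for each~$\tau$.
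\end{lemma}

\begin{proof}
At the point \eqref{eq:orbit}, the matrix $W=\smat{1/v+\lambda^2/y&\,-\lambda/y\\-\lambda/y&1/y}$ is independent of $\kappa$ and affine in $1/y$. By uniqueness, the holomorphic coefficients of $F$ have period~$1$ in the lower right entry of~$Z$. By Cauchy's theorem, their integrals over $\kappa\in[0,1]$ do not depend on~$y$.
\end{proof}

\subsection{Double cosets}\label{ssec:cosets}
Embed $\mathrm{SL}_2(\RR)\times\mathrm{SL}_2(\RR)$ in $\mathrm{Sp}_2(\RR)$ in the standard way. We identify $\gamma\in\mathrm{SL}_2(\RR)$ with the image of $(\gamma,1)$, and we let $\sigma$ be the image of $\big(1,\smat{0&-1\\1&0}\big)$. For $Z=\smat{\tau&z\\z&\tau'}$, we have
\[
 \sigma Z=\begin{pmatrix}\tau-z^2/\tau'&z/\tau'\\z/\tau'&-1/\tau'\end{pmatrix},\qquad J(\sigma,Z)=\tau'.
\]
The stabilizer of the second standard basis vector of $\RR^4$ is the Jacobi group $\mathrm{SL}_2(\RR)\ltimes\cU$, and conjugation by $\gamma$ preserves~$du$.

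Write the second column of $M\in\Gamma$ as $\smat{a\\c}$ with $a,c\in\ZZ^2$, and let $\Gamma^*$ be the set of $M$ with $c\ne0$. Fix a positive definite half-integral matrix~$S$.

\begin{lemma}\label{la:cosets}
Let $M\in\Gamma^*$.
\begin{enumerate}
\item There is a factorization $M=\trans(E)\rot(G)\,\sigma\gamma u_0$ over $\RR$, with $\gamma\in\mathrm{SL}_2(\RR)$ and $u_0\in\cU$, such that $S[G]=\diag(1,\delta)$ and $0<\delta\le\tr S$.
\item The stabilizer of the coset $\Delta M$ in $\cU(\ZZ)$ is trivial.
\item Set $q_M(\tau):=J(\gamma,\tau)/\det G$ and $\theta_M(\tau):=\tr(SE)+\gamma\tau$. Then either $|q_M(2i)|\ge2$, or $q_M=\pm1$ and $e(\theta_M(2i))>0$. The second case occurs for $M=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\delta:=1/S^{-1}[c]$, which is at most $\tr S$ since $|c|\ge1$. Let the second column of $G$ be $\delta S^{-1}c$, and let the first be a vector $x$ with $\rT xc=0$ and $S[x]=1$. Then $S[G]=\diag(1,\delta)$ and $\rT Gc=\smat{0\\1}$. Choose a real symmetric $E$ with $Ec=a$. Now $\trans(E)\rot(G)\sigma$ has the same second column as $M$, so the two differ by an element of the Jacobi group.

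(2) If $MuM^{-1}\in\Delta$, then $u':=(\gamma u_0)u(\gamma u_0)^{-1}\in\cU$ is such that $\sigma u'\sigma^{-1}$ is a real translation. Hence $\sigma u'$ has the same last row as~$\sigma$. The last row of $\sigma u(\lambda,\mu,\kappa)$ is $(\lambda,1,\mu,\kappa-\lambda\mu)$, so $u'=1$.

(3) Let $Z=\diag(\tau,iy)$ and $y\to\infty$. The factorization shows that $J(M,Z)/(iy)\to q_M(\tau)$ and $\tr(S\,MZ)\to\theta_M(\tau)$. On the other hand, divide the second columns of $AZ+B$ and $CZ+D$ by $iy$. With the subscript $1$ denoting first columns, we find that
\[
 q_M(\tau)=\det(C_1\tau+D_1,\ c),\qquad
 MZ\longrightarrow(A_1\tau+B_1,\ a)\,(C_1\tau+D_1,\ c)^{-1}.
\]
So $q_M$ is a nonzero integral polynomial of degree at most~$1$, and $q_\sigma=1$. In particular, $|q_M(2i)|\ge2$ unless $q_M=\pm1$. In that case, the limit of $MZ$ is a symmetric matrix over $\ZZ[\tau]$, whence $\theta_M\in\ZZ[\tau]$. Being a M\"obius transformation, $\theta_M$ has degree~$1$. Therefore $\theta_M(2i)\in\ZZ+i\RR$.
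\end{proof}

\section{Siegel-Poincar\'e series and the Maass operator}\label{sec:poincare}

The definitions in (3.1)--(3.3) of~\cite{BRW16} are $\Phi_\ell(T';Z):=e(\tr T'Z)$,
\begin{align*}
 \Psi_k(T;Z)&:=\det(TY)\,e(\tr TX)\int_{U\pm T>0}\det(U+T)^{k-\frac12}\det(U-T)^{-\frac12}\,e^{-2\pi\tr YU}\,dU,\\
 \PP&:=\sum_{M\in\Delta\backslash\Gamma}\big(\Psi_k(T;\cdot)\,\Phi_\ell(T';\cdot)\big)\big|_{k+\ell}M .
\end{align*}
From now on, $k$, $T$, and $T'$ are fixed, $S:=T+T'$, and $T_0:=4\pi T$.

\subsection{Lowering the product}
For $\beta>\frac12$, define a measure on positive definite matrices $V=(v_{ij})$ by
\[
 d_\beta V:=\frac{(\det V)^{\beta-3/2}\,dV}{\sqrt\pi\,\Gamma(\beta)\Gamma(\beta-\frac12)} .
\]
Siegel's gamma integral (see~\cite{Maa71}) states that $\int e^{-\tr YV}d_\beta V=(\det Y)^{-\beta}$. For $\nu\in\CC$, let
\[
 g_{\beta,\nu}(W):=(\det Y)^{\beta}\int\det(I+T_0^{-1}V)^\nu\,e^{-\tr YV}\,d_\beta V .
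\]
For $0\le j\le k$, we put
\[
 g_j:=g_{j+1,\,k-j-\frac12},\qquad F_j(Z):=g_j(W)\,e(\tr SZ).
\]
The substitution $U=T+V/(2\pi)$ shows that $\Psi_k\Phi_\ell$ is a positive constant multiple of~$F_0$.

\begin{lemma}\label{la:cayley}
For $j<k$, the function $\cN F_j$ is a positive constant multiple of $F_{j+1}$. Moreover, $\cN F_k=0$.
\end{lemma}

\begin{proof}
Since $\cN$ commutes with holomorphic factors, it is enough to prove that
\[
 \det(\partial_W)\,g_{\beta,\nu}=\beta(\beta-\tfrac12)\,\nu(\nu+\tfrac12)\,(\det T_0)^{-1}\,g_{\beta+1,\nu-1}.
\]
Both sides are entire in $\nu$, so we may assume that $\nu=-\alpha$ with $\alpha>\frac12$. Two applications of the gamma integral give
\[
 g_{\beta,-\alpha}(W)=(\det T_0)^\alpha\int\det(I+WH)^{-\beta}\,e^{-\tr T_0H}\,d_\alpha H .
\]
Direct differentiation yields Cayley's identity $\det(\partial_W)(\det W)^s=s(s+\frac12)(\det W)^{s-1}$. Applied at $W+H^{-1}$, it shows that
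\[
 \det(\partial_W)\det(I+WH)^{-\beta}=\beta(\beta-\tfrac12)\det(H)\det(I+WH)^{-\beta-1}.
\]
It remains to note that $\det(H)\,d_\alpha H=\alpha(\alpha-\frac12)\,d_{\alpha+1}H$.
\end{proof}

Let $\omega_1\ge\omega_2>0$ be the eigenvalues of $(T_0Y)^{-1}$. Choose $Q$ with $Y[Q]=I$ and $T_0^{-1}[Q]=\diag(\omega_1,\omega_2)$. Replacing $V$ by $QV\,\rT Q$, we obtain
\begin{equation}\label{eq:eigenvalues}
 g_j(W)=\int\big(1+\omega_1v_{11}+\omega_2v_{22}+\omega_1\omega_2\det V\big)^{k-j-\frac12}\,e^{-\tr V}\,d_{j+1}V .
\end{equation}
For $\omega\ge0$, set
\[
 \phi(\omega):=\int(v_{11}+\omega\det V)^{-1/2}\,e^{-\tr V}\,d_{k+1}V .
\]
This is finite because $1/v_{11}\le v_{22}/\det V$. The function $\phi$ is positive, continuous, and decreasing. By \eqref{eq:eigenvalues} and dominated convergence,
\begin{equation}\label{eq:gk}
 0<\sqrt{\omega_1}\,g_k(W)\le\phi(0),\qquad
 \sqrt{\omega_1}\,g_k(W)\longrightarrow\phi(\omega)\quad\text{as }\omega_1\to\infty,\ \omega_2\to\omega .
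\end{equation}

\subsection{Convergence}
For real $s>4$ and $\epsilon>0$, the series
\begin{equation}\label{eq:majorant}
 \sum_{M\in\Delta\backslash\Gamma}|J(M,Z)|^{-s}\,e^{-\epsilon\tr(S\Im MZ)}
\end{equation}
converges locally uniformly. We recall the standard argument (see~\cite{Kli90}). Each term is the modulus of a holomorphic function, so its maximum on a compact set is at most a constant times its integral over a compact neighborhood. As $\Gamma$ acts properly discontinuously, the sum of these integrals is $\ll\int_{Y>0}(\det Y)^{s/2-3}e^{-\epsilon\tr SY}dY$, which is finite for $s>4$.

\begin{proposition}\label{prop:convergence}
Let $\ell\ge k+4$. For $0\le j\le k$, the series
\[
 \cP_j:=\sum_{M\in\Delta\backslash\Gamma}F_j\big|_{k+\ell-2j}M
\]
converges absolutely and locally uniformly. In the sense of distributions, $\cN^k\cP_0$ is a positive multiple of $\cP_k$, and $\cN\cP_k=0$.
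\end{proposition}

\begin{proof}
The expression in parentheses in \eqref{eq:eigenvalues} lies between
\[
 \frac{\det V}{\det(T_0Y)}\qquad\text{and}\qquad
 (1+\omega_1)(1+\omega_2)\det(I+V)=\frac{\det(I+T_0Y)\det(I+V)}{\det(T_0Y)} .
\]
Using the lower bound if $j=k$ and the upper bound otherwise, we get $|F_j(Z)|\ll(\det Y)^{j-k+1/2}e^{-\pi\tr SY}$. Hence $\cP_j$ is locally dominated by \eqref{eq:majorant} with $s=\ell-k+1$. A locally uniformly convergent series may be differentiated termwise as a distribution, so the other claims follow from \eqref{eq:covariance} and Lemma~\ref{la:cayley}.
\end{proof}

\section{Constant terms of Poincar\'e series}\label{sec:constant}

Let $m:=\ell-k$ be the weight of $\cP_k$. In this section, $\sum_M$ runs over a fixed set of representatives for $\Delta\backslash\Gamma^*/\cU(\ZZ)$ that contains~$\sigma$. For each of them, fix a factorization as in Lemma~\ref{la:cosets}, and set
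\[
 \widetilde T=(t_{ij}):=T_0[G],\qquad
 \psi_M(v):=\Big(\frac{\det\widetilde T}{t_{11}}\Big)^{1/2}\phi\Big(\frac1{t_{11}v}\Big).
\]
The function $\psi_M$ is positive, increasing, and independent of~$\ell$. Since $T<S$, we have
\begin{equation}\label{eq:t22}
 \det\widetilde T/t_{11}\le t_{22}\le4\pi\delta\le4\pi\tr S .
\end{equation}
Thus all the $\psi_M$ are bounded by $c_0:=\phi(0)\sqrt{4\pi\tr S}$.

\subsection{The leading term}
We first let $y\to\infty$ in a fixed weight.

\begin{proposition}\label{prop:leading}
Let $m\ge6$ and $\tau\in\HS$. Then $\sum_M|q_M(\tau)^{-m}e(\theta_M(\tau))|<\infty$, and
\[
 \lim_{y\to\infty}y^{m-\frac32}\,\cP_k^\cU(\tau,y)=\eta_m\,Q_m(\tau),\qquad
 Q_m(\tau):=\sum_M\langle\psi_M\rangle_m\,q_M(\tau)^{-m}\,e(\theta_M(\tau)).
\]
\end{proposition}

\begin{proof}
\emph{Unfolding.} If $M\in\Gamma$ has second column $\smat{a\\0}$, then $Mu(0,0,\kappa)=\trans(\kappa\,a\,\rT a)M$. Translation by $\kappa$ thus multiplies $F_k|_mM$ by $e(\kappa S[a])$. As $S[a]$ is a positive integer, such $M$ contribute nothing to the constant term. By Lemma~\ref{la:cosets}(2), the other terms give
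\begin{equation}\label{eq:unfold}
 \cP_k^\cU(\tau,y)=\sum_M\int_\cU(F_k|_mM)\big(u\,\diag(\tau,iy)\big)\,du .
\end{equation}
In the term of $M=\trans(E)\rot(G)\sigma\gamma u_0$, substitute $u':=\gamma u_0u\gamma^{-1}$ and write
\[
 \gamma u_0u\,\diag(\tau,iy)=u'\diag(\gamma\tau,iy)=:\begin{pmatrix}\gamma\tau&\sqrt y\,z\\\sqrt y\,z&y\tau'\end{pmatrix}.
\]
By \eqref{eq:orbit}, the point $(z,\tau')$ runs through $\cH_{\gamma\tau}$, and $du=y^2d\rho$. Let $\tau^*$, $v^*$, and $R$ be the functions on $\cH_{\gamma\tau}$ from Section~\ref{sec:elliptic}. The image of the last matrix under $\sigma$ is
\[
 \begin{pmatrix}\tau^*&z/(\sqrt y\,\tau')\\z/(\sqrt y\,\tau')&-1/(y\tau')\end{pmatrix}.
\]
Its imaginary part $Y_y$ has determinant $\Im(\gamma\tau)/(y|\tau'|^2)=v^*/(yR)$, and $Y_y\to\diag(v^*,0)$ as $y\to\infty$. With $W_y:=(GY_y\,\rT G)^{-1}$, equation \eqref{eq:unfold} becomes
\begin{equation}\label{eq:scaled}
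 y^{m-\frac32}\,\cP_k^\cU(\tau,y)
 =\sum_M\frac{e(\tr SE)}{q_M(\tau)^m}\int_{\cH_{\gamma\tau}}\tau'^{-m}\,\sqrt y\,g_k(W_y)\;e\Big(\tau^*-\frac{\delta}{y\tau'}\Big)\,d\rho .
\end{equation}

\emph{The limit of the integrand.} The numbers $\omega_1,\omega_2$ belonging to $W_y$ are the eigenvalues of $(\widetilde TY_y)^{-1}$. They satisfy
\[
 \omega_1=\max_{x\ne0}\frac{Y_y^{-1}[x]}{\widetilde T[x]}\ge\frac{yR}{t_{22}},\qquad
 \omega_1\omega_2=\frac{yR}{v^*\det\widetilde T},\qquad
 \frac1{\omega_1}+\frac1{\omega_2}=\tr(\widetilde TY_y)\longrightarrow t_{11}v^*,
\]
where the inequality comes from $x=\smat{0\\1}$. It follows that $\omega_2\to1/(t_{11}v^*)$ and $\omega_1/y\to Rt_{11}/\det\widetilde T$. Now \eqref{eq:gk}, \eqref{eq:t22}, and $R\ge1$ give
\begin{equation}\label{eq:pointwise}
 0<\sqrt y\,g_k(W_y)\le c_0,\qquad
 \sqrt y\,g_k(W_y)\longrightarrow R^{-1/2}\,\psi_M(v^*).
\end{equation}

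\emph{Domination.} Take the part of \eqref{eq:majorant} indexed by $\Delta\backslash\Gamma^*$, with $s=m$ and $\epsilon=2\pi$. Its constant term at $\diag(\tau,i)$ is finite. By the same unfolding, with $y=1$, it equals
\[
 \sum_M|q_M(\tau)|^{-m}\int_{\cH_{\gamma\tau}}|\tau'|^{-m}\,|e(\tau^*-\delta/\tau')|\,d\rho .
\]
Since $|\tau'|\ge1$ and $\delta\le\tr S$, we have $|e(-\delta/\tau')|\ge e^{-2\pi\tr S}$. Therefore
\begin{equation}\label{eq:dominant}
 \sum_M|q_M(\tau)|^{-m}\int_{\cH_{\gamma\tau}}|\tau'|^{-m}\,|e(\tau^*)|\,d\rho<\infty .
\end{equation}

By \eqref{eq:pointwise}, \eqref{eq:dominant}, and $|e(-\delta/(y\tau'))|\le1$, we may let $y\to\infty$ under the sum and the integral in~\eqref{eq:scaled}. Lemma~\ref{la:integral} evaluates the limiting integrals as $\eta_m\langle\psi_M\rangle_m\,e(\gamma\tau)$, which proves the formula. The same lemma with $\psi=1$ shows that the integral in \eqref{eq:dominant} is at least $|\eta_m\,e(\gamma\tau)|=|\eta_m\,e(\theta_M(\tau))|$. This gives the absolute convergence.
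\end{proof}

\subsection{Nonvanishing}
We now vary the weight, following~\cite{KST11}.

\begin{proposition}\label{prop:nonvanishing}
We have $Q_m(2i)\ne0$ for all sufficiently large even~$m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{la:cosets}(3), we always have $|q_M(2i)|\ge1$. For all $m\ge6$, the terms of $Q_m(2i)$ are thus bounded by $c_0\,|q_M(2i)^{-6}e(\theta_M(2i))|$, which is summable by Proposition~\ref{prop:leading}. Let $m\to\infty$ through even integers. The terms with $|q_M(2i)|\ge2$ tend to zero. Since $\psi_M$ is bounded and increasing, $\langle\psi_M\rangle_m$ tends to $\sup\psi_M>0$. Dominated convergence yields
\[
 \lim_{m\to\infty}Q_m(2i)=\sum_{M:\ q_M=\pm1}(\sup\psi_M)\,e(\theta_M(2i)).
\]
By Lemma~\ref{la:cosets}(3), this sum is nonempty and all of its terms are positive.
\end{proof}

\subsection{Proof of the main theorem}
Up to a positive constant, $\Psi_k\Phi_\ell$ is $F_0$ and $\PP$ is~$\cP_0$.

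\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $F_0$ were almost holomorphic, then so would be $F_k$, by Lemma~\ref{la:cayley}. Then $g_k$ would be a polynomial in~$W$. But by \eqref{eq:gk}, $g_k(tI)$ is positive and tends to zero as $t\to\infty$.

(2) For $\ell\ge k+4$, this is Proposition~\ref{prop:convergence}. We compare the two ranges. In our notation, the estimate (3.4) of~\cite{BRW16} that defines $b$ gives $g_0(W)\ll1+(\omega_1+\omega_2)^b$. By \eqref{eq:eigenvalues}, $g_0(W)\gg(\omega_1\omega_2)^{k-1/2}$. Letting $\omega_1=\omega_2\to\infty$, we see that $b\ge2k-1$. Hence $6+2b-k\ge3k+4>k+4$.

(3) By Propositions~\ref{prop:leading} and~\ref{prop:nonvanishing}, for all large even $\ell$ we have
\[
 \cP_k^\cU(2i,y)\sim\eta_m\,Q_m(2i)\,y^{\frac32-m}\quad(y\to\infty),\qquad\eta_m\,Q_m(2i)\ne0 .
\]
The exponent is not an integer, so $\cP_k^\cU(2i,y)$ is not a polynomial in $1/y$. By Lemma~\ref{la:polynomial}, $\cP_k$ is not almost holomorphic. As it is a multiple of $\cN^k\cP_0$, neither is~$\cP_0$. Finally, $\cN$ commutes with $\cU$ by~\eqref{eq:covariance}. So $\cN^k(\cP_0^\cU)$ is a positive multiple of $\cP_k^\cU\ne0$, and $\cP_0$ is not cuspidal.
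\end{proof}

\begin{remark}\label{rm:gap}
We indicate where the argument of~\cite{BRW16} fails. Nothing above depends on this remark.

(1) The proof of the main theorem there starts from the cuspidality of $\PP$, for which it refers to Section~3 of that paper. That section treats only convergence and nonvanishing, and we have just seen that cuspidality fails.

(2) The proof of Proposition~4.4 there infers from a wall in the $K$-types that the Harish-Chandra parameter is integral. Consider, however, the representation induced from the Klingen parabolic subgroup by $|\cdot|^s$ and the discrete series of $\mathrm{SL}_2(\RR)$ with weights $m,m+2,\dots$, where $m$ is even. This is a $P_J$-principal series, as studied for example in~\cite{IO08}. The $K$-type $(a_1,a_2)$ has weights $(a_1+a_2-n,n)$ with $a_2\le n\le a_1$. By Frobenius reciprocity, every $K$-type that occurs satisfies $a_1\ge m$, and $(m,m)$ does occur. So there are both a wall and a scalar $K$-type for every~$s$. For nonzero imaginary $s$, this representation is unitary and tempered, and its parameter is not integral.
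\end{remark}

\end{document}
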